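\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\begin{center}{\large A boundary formula for positive quandle cocycle invariants}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract} Cheng and Gao proved that positive quandle 2-cocycles and 3-cocycles give state-sum invariants of knots and knotted surfaces, and that these invariants depend only on the cohomology class. We deduce all of this from one count. The checkerboard shading directs the edges of a diagram so that the positive coboundary is the net inflow at a crossing, and the net inflows of a finite directed graph add up to zero. No weight has to be computed on either side of a Reidemeister or Roseman move.}

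\vspace{1mm}
\noindent{\small{\bf MR(2020) Subject Classification} 57K12, 57K10, 57K45}

\section{Introduction}
The quandles of D. Joyce \cite{Joy} and S.V. Matveev \cite{Mat} provide a large supply of knot invariants, the simplest being the number of colorings of a diagram. J.S. Carter et al. \cite{CJKLS} refined this number by evaluating a cocycle at the crossings of a knot diagram, or at the triple points of a surface diagram. In \cite{CG} Z. Cheng and H. Gao found a variant in which one sign in the boundary operator is reversed and the sign of a crossing is read from the checkerboard shading. Their main result \cite[Theorems 5.1 and 5.3]{CG} says that the resulting state sums are invariant under Reidemeister and Roseman moves, agree for cohomologous cocycles, and are trivial for coboundaries.

The original proof consists of four arguments. For knots, a generating set of oriented moves is checked, and coboundaries are treated by following the signs along each arc. For surfaces, one version of the tetrahedral move is computed from a movie, the others being analogous, and coboundaries are treated by removing all branch points and examining the configurations of two adjacent triple points. The shortest later proof we know is due to S. Kamada, V. Lebed and K. Tanaka \cite{KLT}. They use Alexander numberings to identify the positive invariants with twisted invariants \cite{CES}, and these in turn with shadow invariants. This reduction takes the invariance of shadow weights as an input, and coboundaries need a second argument. For shadow invariants in higher dimensions they refer to works such as that of J.H. Przytycki and W. Rosicki \cite{PR}, where the cycle property and the invariance under Roseman moves are again two theorems.

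In this paper one formula, Proposition 3.2, replaces these arguments. Applied to a diagram it disposes of coboundaries, and applied to the trace of a move it gives invariance. Its proof rests on a one-line sign computation, which is the same for knots and surfaces and for all orientations and height orders of the sheets. We need no shadow colorings, Alexander numberings, generating sets of oriented moves or removal of branch points. Besides the standard pictures of the moves, the only input from knot theory is that colorings are homomorphisms from the fundamental quandle. No result on quandle homology or on cocycle invariants is used.

Several of the ideas are older. Bordisms of colored diagrams were used for racks by R. Fenn, C. Rourke and B. Sanderson \cite{FRS,RS}. J.S. Carter, S. Kamada and M. Saito \cite{CKS} used them for ordinary quandle homology, with branch points accounting for degenerate chains. Cancelling a coboundary along double curves appears in \cite{CES} and \cite{CG}. For a plane diagram our directions form the well-known source--sink orientation, see for example \cite{Vir}. What we add is a rule for these directions that works in every dimension and turns the positive coboundary into a net inflow, so that the cancellation proves invariance as well.

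Section 2 recalls positive cocycles, diagrams and colorings. Section 3 defines the signs and proves the boundary formula. The theorem of Cheng and Gao is stated and deduced in Section 4, and Section 5 illustrates the formula with an example.

\section{Positive cocycles and colored diagrams}
We begin with the algebra.
\begin{definition}
A quandle is a set $X$ with an operation $\ast$ such that each map $x\mapsto x\ast b$ is bijective, $a\ast a=a$, and $(a\ast b)\ast c=(a\ast c)\ast(b\ast c)$ for all $a,b,c\in X$.
\end{definition}
Fix a finite quandle $X$ and an abelian group $G$, written additively. A \emph{$k$-cochain} is a function $X^k\to G$ that vanishes on every tuple with two equal adjacent entries. For $\ba=(a_1,\dots,a_m)$ put
\[
d_i^0\ba=(a_1,\dots,a_{i-1},a_{i+1},\dots,a_m),\qquad
d_i^1\ba=(a_1\ast a_i,\dots,a_{i-1}\ast a_i,a_{i+1},\dots,a_m).
\]
The \emph{positive coboundary} of an $(m-1)$-cochain $f$ is
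\[
\delta f(\ba)=\sum_{i=1}^m(-1)^i\bigl(f(d_i^0\ba)+f(d_i^1\ba)\bigr).
\]
A cochain $\theta$ is a \emph{positive cocycle} if $\delta\theta=0$. Two positive cocycles are \emph{cohomologous} if they differ by a positive coboundary.

Next we recall diagrams. Throughout, $n=2$ for knots and links and $n=3$ for knotted surfaces. Let $M$ be $\R^n$ or $[0,1]\times\R^n$ with its standard orientation, the coordinate $t\in[0,1]$ coming first, and let $m=\dim M$. Take a compact, oriented, properly embedded smooth submanifold $L\subset M\times\R$ of codimension two, and call the last coordinate the height. The projection $D\subset M$ of $L$, together with the height order of its sheets, is a \emph{diagram} if each of its points is of one of the following kinds.
\begin{itemize}
\item A \emph{$k$-fold point}, $1\leq k\leq m$, where $k$ sheets meet like coordinate hyperplanes. We call the $m$-fold points \emph{crossings}. Thus the crossings of a surface diagram in $\R^3$ are its triple points.
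\item A \emph{branch point}, where $D$ looks like the Whitney umbrella $U=\{(u^2,uv,v)\}$ if $m=3$, and like $U\times\R$ or $(U\times\R)\cup(\R^3\times 0)$ if $m=4$.
\end{itemize}
As usual the orientation of $L$ is recorded by a normal direction on each sheet. If $M=[0,1]\times\R^n$, we require that near $t=0$ and $t=1$ the diagram, with its normals, is the product of an interval with a diagram in $\R^n$. These two diagrams are the \emph{ends} $D_0$ and $D_1$.

Cut $L$ along the points that lie below other points of $L$. A \emph{coloring} of $D$ assigns an element of $X$ to each piece, subject to one rule: a sheet that passes under a sheet of color $b$, in the direction of the normal of the latter, changes its color from $a$ to $a\ast b$. The number of colorings is denoted by $\mathrm{Col}_X(D)$.

A Reidemeister or Roseman move \cite{Ros,CS} is the projection of an isotopy $L_t$, which we take to be stationary near $t=0,1$. Its \emph{trace} is the projection of $\bigcup_t\{t\}\times L_t$ to $[0,1]\times\R^n$, and this is a diagram. Indeed, the three Reidemeister moves sweep out an umbrella, two transverse sheets and three transverse sheets. Five of the seven Roseman moves sweep out the product of one of these with a line. The passage of a branch point through a sheet sweeps out $(U\times\R)\cup(\R^3\times0)$, and the tetrahedral move sweeps out four transverse sheets.

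The familiar invariance of colorings will be used in the following form.
\begin{lemma}
Let $T$ be the trace of a move from $D_0$ to $D_1$. There is a bijection $\rho_0\mapsto\rho_1$ from the colorings of $D_0$ to those of $D_1$ such that $\rho_0$ and $\rho_1$ are the restrictions of one coloring of $T$.
\end{lemma}
\begin{proof}
The fundamental quandle $Q(L)$ consists of homotopy classes of paths in the exterior of $L$ from a meridian disk to a base point, which we place high above $L$. Each piece of a diagram determines an element of $Q(L)$ by a path going straight up, and these elements obey the coloring rule. Hence a homomorphism $Q(L)\to X$ gives a coloring. When $M=\R^n$ every coloring arises exactly once, because the pieces and the coloring rule form a presentation of $Q(L)$ \cite{Joy,Mat}, \cite[Theorem 4.3]{Kam}. For $L=\bigcup_t\{t\}\times L_t$ the pair $([0,1]\times\R^{n+1},L)$ is a product, by isotopy extension. So the inclusions induce isomorphisms $Q(L_0)\cong Q(L)\cong Q(L_1)$, and the lemma follows.
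\end{proof}

\section{Checkerboard signs and the boundary formula}
Let $D$ be a diagram in $M$ with a coloring $\rho$. Shade a point of $M\setminus D$ white or black according as a generic path from it to infinity meets $D$ an even or an odd number of times. This is well defined since $M$ is simply connected, and it restricts to the shading of the ends.

The closure of the set of $(m-1)$-fold points is a finite graph $\Gamma$, together with some circles which we ignore. By the local models, each vertex of $\Gamma$ is a crossing of $D$, a branch point, or a crossing of an end.

At a $k$-fold point $p$, number the sheets from bottom to top. They divide a neighborhood of $p$ into $2^k$ corners, and the \emph{source corner} is the one from which all normals point away. The \emph{label} $\ba(p)\in X^k$ lists the colors of its $k$ walls. The label is constant along an edge $e$ of $\Gamma$, and we denote it there by $\ba(e)$.

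Choose local equations $x_1=0,\dots,x_k=0$ for the sheets at $p$, with independent differentials. After changing the sign of $x_1$ if necessary, the white corners are those where $x_1\cdots x_k>0$. Put
\[
\omega_p=dx_1\wedge\dots\wedge dx_k.
\]
Any other such equations have the form $u_ix_i=0$ with $u_1\cdots u_k>0$. Hence $\omega_p$ is well defined up to a positive factor. Note that it does not involve the normals.

\begin{definition}
The sign $\epsilon(p)=\pm1$ of a crossing $p$ is the sign of $\omega_p$ with respect to the orientation of $M$. An edge of $\Gamma$ is directed so that a function $s$ increases along it when $ds\wedge\omega$ is positive. The weight of $(D,\rho)$ for a function $g:X^m\to G$ is
\[
W_g(D,\rho)=\sum_{p}\epsilon(p)\,g(\ba(p)),
\]
where $p$ runs over the crossings of $D$.
\end{definition}

The coordinates $x_i$ show that two crossings have the same sign exactly when their shaded pictures, with heights but without normals, agree up to an orientation preserving diffeomorphism. So there are two types of shaded crossing, and $\epsilon$ is the checkerboard sign of \cite[Figures 2 and 6]{CG}. Which type is called positive is immaterial, since the other convention only replaces $g$ by $-g$.

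\begin{proposition}[Boundary formula]
For every $(m-1)$-cochain $f$,
\[
W_{\delta f}(D,\rho)=
\begin{cases}
0,& \text{if } M=\R^n;\\
W_f(D_0,\rho_0)-W_f(D_1,\rho_1),& \text{if } M=[0,1]\times\R^n,
\end{cases}
\]
where $\rho_0$ and $\rho_1$ are the restrictions of $\rho$ to the ends.
\end{proposition}
\begin{proof}
Let each directed edge $e$ contribute $f(\ba(e))$ to its terminal vertex and $-f(\ba(e))$ to its initial vertex. Call the total at a vertex its \emph{inflow}. The inflows add up to zero, and we compute them.

\emph{A crossing $p$ of $D$.} Let $\ba$ be its label, and use the functions $x_1,\dots,x_m$ chosen above as coordinates. The edges at $p$ are the $2m$ half-axes. On the half of the $i$th axis where $x_i$ has sign $\sigma$, the function $s=\sigma x_i$ increases away from $p$, and the white corners are given by $\sigma\prod_{j\neq i}x_j>0$. Therefore
\[
ds\wedge\omega=\sigma\,dx_i\wedge\sigma\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_m=(-1)^{i-1}dx_1\wedge\dots\wedge dx_m.
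\]
So both halves point toward $p$ if $(-1)^i\epsilon(p)=1$, and both point away otherwise. One half has the same source corner as $p$, and its label is $d_i^0\ba$. The source corner of the other half lies across the $i$th wall, which has color $a_i$. The walls with $j<i$ pass under this wall and those with $j>i$ pass over it, so the label is $d_i^1\ba$. Hence the inflow at $p$ is $\epsilon(p)\,\delta f(\ba)$.

\emph{A branch point.} Two sheets of the edge ending here belong to the umbrella. They are adjacent in the height order, since a third sheet, if present, lies locally above or below the whole umbrella. The umbrella is the image of a disk, which stays connected when slit along the lower preimage of the double half-line. So it has a single color, and for $m=4$ the same holds for the half of $U\times\R$ on the source side of the third sheet. The label of the edge thus has two equal adjacent entries, and the inflow is $0$.

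\emph{A crossing $p$ of an end.} Here the $x_i$ can be chosen independent of $t$, and $dt\wedge\omega$ has the sign $\epsilon(p)$ that $p$ has in that end. So the edge at $p$, whose label is $\ba(p)$, runs in the direction of increasing $t$ exactly when $\epsilon(p)=1$. The inflow is $\epsilon(p)f(\ba(p))$ at $t=1$ and $-\epsilon(p)f(\ba(p))$ at $t=0$.

Adding the inflows gives the formula.
\end{proof}

\section{Cocycle invariants of knots and knotted surfaces}
Let $D\subset\R^n$ be a diagram of an oriented knot or link in $\R^3$ $(n=2)$, or of a closed oriented surface in $\R^4$ $(n=3)$. The surface may be disconnected and $D$ may have branch points. Write $[g]$ for the basis element of the group ring $\Z G$ given by $g\in G$, so that $[0]=1$. For a positive $n$-cocycle $\theta$, the state sum of Cheng and Gao is
\[
\Phi_\theta(D)=\sum_\rho\prod_p[\theta(\ba(p))]^{\epsilon(p)}=\sum_\rho\,[W_\theta(D,\rho)]\in\Z G,
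\]
where $\rho$ runs over the colorings and $p$ over the crossings of $D$. For $n=3$ it is denoted by $\Theta_\theta$ in \cite{CG}.

\begin{theorem}[{\cite[Theorems 5.1 and 5.3]{CG}}]
Reidemeister moves $(n=2)$ and Roseman moves $(n=3)$ leave $\Phi_\theta(D)$ unchanged. Cohomologous positive $n$-cocycles have the same state sum, and for a positive coboundary $\theta$ one has $\Phi_\theta(D)=\mathrm{Col}_X(D)\cdot1$.
\end{theorem}
\begin{proof}
Let $T$ be the trace of a move from $D_0$ to $D_1$. Let $\rho_0$ and $\rho_1$ correspond under Lemma 2.2, and let $\rho$ be a coloring of $T$ extending them. Since $\delta\theta=0$, Proposition 3.2 gives
\[
W_\theta(D_0,\rho_0)-W_\theta(D_1,\rho_1)=W_{\delta\theta}(T,\rho)=0.
\]
Hence $\Phi_\theta(D_0)=\Phi_\theta(D_1)$. If $\theta-\theta'=\delta f$, then for every coloring $\rho$ of $D$ the same proposition gives
\[
W_\theta(D,\rho)-W_{\theta'}(D,\rho)=W_{\delta f}(D,\rho)=0.
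\]
Hence $\Phi_\theta(D)=\Phi_{\theta'}(D)$. The last statement is the case $\theta'=0$.
\end{proof}

\textbf{Remark} That $T$ comes from a move was used only to match the colorings. The two ends of any colored diagram in $[0,1]\times\R^n$ have the same weight for every positive $n$-cocycle.

\section{On the third Reidemeister move}
We close with an example. It is not needed for the proof, but it lets the reader test the signs. Put $s=2t-1$ and consider three lines in the $(x,y)$-plane, given from bottom to top by the vanishing of
\[
x_1=x,\qquad x_2=y,\qquad x_3=x+y-s.
\]
Let the normal of the $i$th line point toward $x_i>0$, and suppose that the white part is $x_1x_2x_3>0$. In this part of the trace $T$ there is one crossing, with label $(a,b,c)$, say. Its sign is $-1$, because $dx_1\wedge dx_2\wedge dx_3=-ds\wedge dx\wedge dy$. For a 2-cochain $f$, the three crossings of the lines contribute
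\begin{align*}
f(a\ast c,b\ast c)-f(a,c)+f(b,c)\qquad&\text{at } t=0,\\
-f(a,b)+f(a\ast b,c)-f(b,c)\qquad&\text{at } t=1.
\end{align*}
The first expression minus the second is $-\delta f(a,b,c)$, in agreement with Proposition 3.2. The term $2f(b,c)$, which is absent from the ordinary cocycle condition, comes from the two halves of the $x_1$-axis. They carry the same label and both point toward the crossing of $T$.

\end{document}
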